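\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\PW}{PW}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Step}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Sampling and interpolation at the endpoints]
{Sampling and interpolation of bandlimited functions at the endpoint exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare sampling and interpolation of bandlimited functions in $L^1$ and in
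$L^\infty$. If the spectrum is a smooth planar domain, such as the disk, or a
zonotope in any dimension, then the two spaces have the same sampling sets and
the same interpolating sets, and both properties survive a small change of the
spectrum. This extends theorems of Beurling and Flornes for an interval to a
setting in which no density characterization exists. It also gives the
description of bounded interpolation by weak limits that Beurling asked for.
For general spectra we show that the answer is negative: both equivalences fail
for certain non-convex polygons.
\end{abstract}

\maketitle

\section{Introduction}

Whether a discrete set samples or interpolates the functions with a given
spectrum depends on the norm in which the functions are measured. For the
spectrum $[-\frac12,\frac12]$, the integers are both sampling and interpolating
in $L^2$, and they are neither in $L^1$ or in $L^\infty$. In this paper we ask
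how the two endpoint norms are related in several variables.

We write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and call the support
of $\hat f$ the \emph{spectrum} of $f$. For a compact set $S\subseteq\R^d$ and
$1\le p\le\infty$ let
\[
\PW^p_S=\{f\in L^p(\R^d):\supp\hat f\subseteq S\}.
\]
The space $\Bs_S:=\PW^\infty_S$ is the \emph{Bernstein space}. Throughout,
$\Lambda\subseteq\R^d$ is a \emph{separated} set, that is, the distances
between its points are bounded below. It is \emph{sampling} for $\PW^p_S$ with
constant $K$ if
\[
\norm{f}_p\le K\norm{f|_\Lambda}_{\ell^p},\qquad f\in\PW^p_S .
\]
It is \emph{interpolating} for $\PW^p_S$ if every $c\in\ell^p(\Lambda)$ equals
$f|_\Lambda$ for some $f\in\PW^p_S$. In that case one can take
$\norm{f}_p\le K\norm{c}_p$ with a constant $K$ independent of $c$. We denote
by $W(\Lambda)$ the collection of weak limits of translates of $\Lambda$; see
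Section~\ref{sec_prelim}.

What is known depends strongly on the spectrum.

(a) \emph{One interval.} Beurling \cite{Be} proved that $\Lambda$ is sampling
for $\Bs_S$ if and only if its lower uniform density satisfies
$D^-(\Lambda)>|S|$, and interpolating if and only if $D^+(\Lambda)<|S|$.
Flornes \cite{Fl} obtained the same conditions for $\PW^1_S$. So the two
endpoint spaces have the same sampling and interpolating sets, and none of
these sets is critical: the interval can be changed slightly. The proofs use
the theory of entire functions of one variable.

(b) \emph{Several variables.} Landau's inequalities $D^-(\Lambda)\ge|S|$ and
$D^+(\Lambda)\le|S|$ remain necessary \cite{La}, but they are far from
sufficient. For recent work on the case of equality see \cite{EV,OC,CI}.
Olevskii and Ulanovskii \cite{OU12,OU16} showed how to pass between $L^2$ and
$L^\infty$ at the price of an arbitrarily small change of $S$. With $S$ fixed,
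the main tool is Beurling's criterion \cite{Be}: for regular $S$, a set is
sampling for $\Bs_S$ if and only if all its weak limits are sets of uniqueness.
Beurling asked for a counterpart of this criterion for interpolation
\cite[Problem 3, p.~359]{Be}. We take the question in the form recorded in
\cite[Section 5.2]{GOR}, where the analogous statement for Gabor systems is
proved.

Two implications are missing from this picture. One is that sampling for
$\PW^1_S$ forces sampling for $\Bs_S$. The other is that interpolation for
$\Bs_S$ forces interpolation for $\PW^1_S$, and this turns out to be equivalent
to a positive answer to Beurling's question. The usual way to change the
exponent is to multiply by a slowly decaying function. This enlarges the
spectrum, and a set that is critical for $S$ might not tolerate any
enlargement. The problem is to decide whether such critical sets exist.

We call $S$ \emph{admissible} if it is of one of the following types.
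\begin{itemize}
\item[(A1)] $d\le2$ and $S$ is the closure of a bounded open set with $C^2$
boundary. (For $d=1$ this means a finite union of intervals.)
\item[(A2)] $d$ is arbitrary and $S$ is a zonotope, that is, a finite Minkowski
sum of segments, with non-empty interior.
\end{itemize}
Disks, cubes and centrally symmetric convex polygons are admissible.

\begin{theo}\label{th_int}
Let $S$ be admissible and $\Lambda$ separated. The following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is interpolating for $\Bs_S$.
\item[(ii)] $\Lambda$ is interpolating for $\PW^1_S$.
\item[(iii)] If $\Gamma\in W(\Lambda)$, $c\in\ell^\infty(\Gamma)$, and the
Fourier transform of $\sum_\gamma c_\gamma\delta_\gamma$ vanishes on $\inte S$,
then $c=0$.
\item[(iv)] $\Lambda$ is interpolating for $\PW^2_{S'}$ for some compact
$S'\subseteq\inte S$.
\item[(v)] There are functions $L_\lambda$, $\lambda\in\Lambda$, with spectra
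in a fixed compact subset of $\inte S$, such that
$L_\lambda(\lambda')=\delta_{\lambda\lambda'}$ on $\Lambda$ and
$|L_\lambda(x)|\le C_N(1+|x-\lambda|)^{-N}$ for every $N$.
\end{itemize}
\end{theo}

\begin{theo}\label{th_samp}
Let $S$ be admissible and $\Lambda$ separated. The following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is sampling for $\PW^1_S$.
\item[(ii)] $\Lambda$ is sampling for $\Bs_S$.
\item[(iii)] No non-zero function in $\Bs_S$ vanishes on a set
$\Gamma\in W(\Lambda)$.
\item[(iv)] $\Lambda$ is sampling for $\PW^2_{S'}$ for some compact $S'$ with
$S\subseteq\inte S'$.
\end{itemize}
\end{theo}

In both theorems the new implication is (i) $\Rightarrow$ (iii). The others
follow by known methods. Theorem~\ref{th_int} says in particular that whenever
bounded interpolation is possible, it can be carried out by a linear formula
with rapidly decaying kernels that does not use the boundary of the spectrum.

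One might expect the same for every reasonable spectrum. This is false.

\begin{theo}\label{th_counter}
In every dimension $d$ there are compact sets $S_1,S_2\subseteq\R^d$, each the
closure of its interior, with the following properties.
\begin{itemize}
\item[(a)] $\Z^d$ is sampling for $\PW^1_{S_1}$, but some non-zero function in
$\Bs_{S_1}$ vanishes on $\Z^d$.
\item[(b)] $\Z^d$ is interpolating for $\Bs_{S_2}$, but conditions
{\rm(ii)--(v)} of Theorem~\ref{th_int} fail, and there is no bounded linear
interpolation operator $\ell^\infty(\Z^d)\to\Bs_{S_2}$.
\end{itemize}
For $d=2$ the sets are simple polygons, and $S_1$ is a quadrilateral.
\end{theo}

Thus Beurling's question has a negative answer for general spectra and a
positive one for admissible spectra. We do not determine all spectra for which
the answer is positive. In particular, the triangle and the ball in dimension
$d\ge3$ remain open.

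The positive results have the following consequence.

\begin{coro}\label{co_def}
Let $S$ be admissible. If $\Lambda$ is interpolating for $\Bs_S$, then
$D^+(\Lambda)<|S|$. If $\Lambda$ is sampling for $\PW^1_S$, then
$D^-(\Lambda)>|S|$. In either case there is $\delta>0$ such that $T(\Lambda)$
has the same property as $\Lambda$ whenever $T:\R^d\to\R^d$ and
$T-\mathrm{id}$ has Lipschitz constant at most $\delta$.
\end{coro}

The proofs of the first two theorems exploit the classical fact that the Riesz
projection is unbounded on $L^1$. We fix a direction $\theta$ and split a
function into two parts, whose spectra can be moved into the interior of $S$
along $-\theta$ and along $\theta$, respectively. We then multiply these parts
by the two halves of a Fej\'er kernel. The error involves only the whole
kernel, whose norm is bounded, while each half has a large norm. This fails at
the points where $\theta$ is tangent to the boundary. In the plane we show that
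these points contribute little for a suitable $\theta$, unless the mass
concentrates. If it does concentrate, we obtain a contradiction on a weak limit
of $\Lambda$. The counterexamples use the opposite phenomenon: homogeneous
multipliers \emph{are} bounded on integrable functions with spectrum in an
acute cone \cite{Ca,Uc}. As in the work of Bourgain and Brezis \cite{BB},
duality then gives bounded solutions that cannot be chosen linearly.

Section~2 fixes the notation and recalls weak limits. Section~3 contains the
basic inequalities and settles the case of zonotopes. Section~4 treats the
tangent points of a planar spectrum. The two main implications are proved in
Section~5, Corollary~\ref{co_def} in Section~6, and Theorem~\ref{th_counter} in
Section~7. The remaining implications are collected in the appendix.

\section{Preliminaries}\label{sec_prelim}

\subsection{General notation}
The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We
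write $A\lesssim B$ if $A\le CB$ with a constant $C$ that does not depend on
the functions or measures being estimated. For a complex measure $\mu$ we let
$\norm{\mu}$ be its total variation and $\ip{\mu}{f}=\int\bar f\,d\mu$.
Integrable functions are also regarded as measures. For
$\chi\in C_c^\infty(\R^d)$ we put $\chi(D)\mu=\check\chi*\mu$, where
$\check\chi$ is the inverse Fourier transform. If $\chi$ is real, then
$\ip{\mu}{\chi(D)f}=\ip{\chi(D)\mu}{f}$. We fix a Schwartz function $\varphi$
with $\varphi(0)=1$ and spectrum in $B_1$.

\subsection{Bandlimited functions}
If $f$ has spectrum in a compact set $S$ and $\chi=1$ near $S$, then
$f=\check\chi*f$. We use two standard consequences. The first is the
Plancherel--P\'olya inequality
\begin{equation}\label{eq_pp}
\sum_{\lambda\in\Lambda}|f(\lambda)|\le C_0\norm{f}_1,\qquad f\in\PW^1_S .
\end{equation}
Here $C_0$ depends only on $S$ and the separation of $\Lambda$, and for fixed
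$f$ the tails of the series are small uniformly over all sets with the same
separation. The second is compactness: if the functions $f_n$ have spectra in a
fixed compact set and $\int|f_n(x)|(1+|x|)^{-d-1}dx$ is bounded, then a
subsequence converges locally uniformly and as tempered distributions.

For a finite measure $\mu$ define
\[
\norm{\mu}_S=\sup\{|\ip{\mu}{f}|: f\in\Bs_S,\ \norm{f}_\infty\le1\}.
\]
The space $\Bs_S$ is the annihilator of the integrable functions whose Fourier
transforms vanish near $S$. Hence
\begin{equation}\label{eq_quot}
\norm{\mu}_S=\inf\{\norm{g}_1: g\in L^1,\ \hat g=\hat\mu\text{ near }S\}.
\end{equation}
The unit ball of $\Bs_S$ is compact for locally uniform convergence. By the
Hahn--Banach theorem, $\Lambda$ is therefore interpolating for $\Bs_S$ with
constant $K$ if and only if
\begin{equation}\label{eq_dual}
\norm{\mu}\le K\norm{\mu}_S\qquad\text{for all finite measures $\mu$ on }\Lambda .
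\end{equation}

\begin{lemma}\label{le_approx}
Let $S$ be admissible and $f\in\PW^p_S$ with $p\in\{1,\infty\}$. There are
Schwartz functions $f_n$ with spectra in $\inte S$ that converge to $f$ in
$L^1$ if $p=1$, and boundedly and pointwise if $p=\infty$. In particular, if
$\mu$ is a finite measure and $\hat\mu=0$ on $\inte S$, then $\norm{\mu}_S=0$.
\end{lemma}

\begin{proof}
Since $S$ is smooth or convex, there are finitely many
$\chi_j\in C_c^\infty$ with sum $1$ near $S$, and vectors $v_j$, such that
$(S\cap\supp\chi_j)+tv_j\subseteq\inte S$ for all small $t>0$. Take
$\varphi(\delta x)\sum_je^{2\pi itv_j\cdot x}\chi_j(D)f(x)$ with $t\to0$ and
$\delta$ sufficiently small in terms of $t$.
\end{proof}

\subsection{Weak limits}
Sets $\Lambda_n$ \emph{converge weakly} to a closed set $\Gamma$ if for all
$R,\varepsilon>0$ and all large $n$,
\[
\Lambda_n\cap B_R\subseteq\Gamma+B_\varepsilon
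\qquad\text{and}\qquad
\Gamma\cap B_R\subseteq\Lambda_n+B_\varepsilon .
\]
Every sequence of translates of $\Lambda$ has a weakly convergent subsequence.
The limits, which may be empty, form $W(\Lambda)$. They are at least as well
separated as $\Lambda$.

\begin{lemma}\label{le_inherit}
Let $S$ be compact and $\Gamma\in W(\Lambda)$. If $\Lambda$ is interpolating
for $\Bs_S$, interpolating for $\PW^1_S$, or sampling for $\PW^1_S$, then
$\Gamma$ has the same property with the same constant.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be translates of $\Lambda$ that converge to $\Gamma$. They have
the same constant as $\Lambda$. Given finitely supported data on $\Gamma$, we
move them to the nearby points of $\Lambda_n$, interpolate, and take a locally
uniform limit. A second limit handles general data. For sampling, the
uniformity of the tails in \eqref{eq_pp} gives
$\sum_{\Lambda_n}|f|\to\sum_\Gamma|f|$ for every $f\in\PW^1_S$.
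\end{proof}

\section{Moving the spectrum}

\subsection{The basic inequalities}
For $N\in\N$ let
\[
P(t)=\sum_{k=1}^N\Big(1-\frac{k}{N+1}\Big)e^{2\pi ikt},
\qquad U=P+\overline P,\qquad A_N=\int_0^1|P(t)|\,dt .
\]
The function $1+U$ is the Fej\'er kernel, so $\int_0^1|U|\le2$. Integrating $P$
against $1-2t$ gives $A_N\ge(\log N-1)/\pi$. In particular $A_N\to\infty$.

\begin{prop}\label{pr_move}
Let $E,F\subseteq\R^d$ be compact, let $\theta$ be a unit vector, $s>0$ and
$N\in\N$. Assume that $\chi_0,\chi_+,\chi_-\in C_c^\infty(\R^d)$ are real, that
$\chi_0+\chi_++\chi_-=1$ near $E$, and that
\begin{equation}\label{eq_hyp}
(E\cap\supp\chi_\pm)\mp ks\theta\subseteq F,\qquad k=1,\dots,N .
\end{equation}
Put $a=\norm{\check\chi_+}_1+\norm{\check\chi_-}_1$ and
$b=\int|x||\check\chi_0(x)|\,dx$, and let $\Gamma$ be separated.
\begin{itemize}
\item[(a)] If $\Gamma$ is interpolating for $\Bs_E$ with constant $K$, then
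every finite measure $\mu$ on $\Gamma$ satisfies
\[
\norm{\mu}\le K\Big(\frac{Na}{A_N}\norm{\mu}_F+\norm{\chi_0(D)\mu}_1
+\frac{2a+2\pi N^2sb}{A_N}\norm{\mu}\Big).
\]
\item[(b)] If $\Gamma$ is sampling for $\PW^1_F$ with constant $K$, and
\eqref{eq_pp} holds for $\Gamma$ and $E$ with constant $C_0$, then every
$f\in\PW^1_E$ satisfies
\[
\norm{f}_1\le K\sum_{\gamma\in\Gamma}|f(\gamma)|
+(1+KC_0)\Big(\norm{\chi_0(D)f}_1+\frac{2a}{A_N}\norm{f}_1\Big).
\]
\end{itemize}
\end{prop}

\begin{proof}
For $t\in[0,1]$ put $P_t(x)=P(s\theta\cdot x+t)$ and
$U_t(x)=U(s\theta\cdot x+t)$. For every $x$,
\begin{equation}\label{eq_avg}
\int_0^1|P_t(x)|\,dt=A_N,\qquad\int_0^1|U_t(x)|\,dt\le2 .
\end{equation}
Let $f$ have spectrum in $E$, and write $f=f_0+f_++f_-$ with $f_j=\chi_j(D)f$.
The frequencies of $P_t$ are $ks\theta$, $1\le k\le N$. By \eqref{eq_hyp}, the
function $g_t=\overline{P_t}f_+-P_tf_-$ has spectrum in $F$. Moreover,
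\begin{equation}\label{eq_id}
\overline{P_t}f=g_t+U_tf_-+\overline{P_t}f_0 .
\end{equation}

(a) Let $\norm{f}_\infty\le1$. Then $\norm{g_t}_\infty\le Na$ and
$\norm{f_-}_\infty\le a$. We pair \eqref{eq_id} with $\mu$ and take the
supremum over $f$. This gives
\[
\norm{P_t\mu}_E\le Na\norm{\mu}_F+a\int|U_t|\,d|\mu|+\norm{\chi_0(D)(P_t\mu)}_1 .
\]
Since $|P_t(x)-P_t(y)|\le2\pi N^2s|x-y|$, the last term is at most
\[
\int|P_t|\,|\chi_0(D)\mu|\,dx+2\pi N^2sb\norm{\mu}.
\]
By \eqref{eq_dual}, $\norm{P_t\mu}\le K\norm{P_t\mu}_E$. It remains to
integrate in $t$, use \eqref{eq_avg}, and divide by $A_N$.

(b) We have $\norm{g_t}_1\le K\sum_\gamma|g_t(\gamma)|$. We express $g_t$ by
means of \eqref{eq_id} on both sides and integrate in $t$. The result is
\[
A_N\norm{f}_1-2\norm{f_-}_1-A_N\norm{f_0}_1
\le K\sum_{\gamma\in\Gamma}\big(A_N|f(\gamma)|+2|f_-(\gamma)|+A_N|f_0(\gamma)|\big).
\]
Now apply \eqref{eq_pp} to $f_-$ and $f_0$, and use
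$\norm{f_-}_1\le a\norm{f}_1$.
\end{proof}

\subsection{Zonotopes}
For a zonotope we can take $\chi_0=0$ and treat one segment at a time.

\begin{coro}\label{co_zono}
Let $S$ be a zonotope with non-empty interior.
\begin{itemize}
\item[(a)] If $\Lambda$ is interpolating for $\Bs_S$, then it is interpolating
for $\Bs_{S'}$ for some compact $S'\subseteq\inte S$.
\item[(b)] If $\Lambda$ is sampling for $\PW^1_S$, then it is sampling for
$\PW^1_{S'}$ for some compact $S'$ with $S\subseteq\inte S'$.
\end{itemize}
\end{coro}

\begin{proof}
Let $Z$ be a convex polytope, let $v=\ell\theta$ with $\ell>0$ and
$|\theta|=1$, and put $Z_r=Z+[-rv,rv]$. We use coordinates
$\xi=\xi'+u\theta$ with $\xi'\perp\theta$. Then $Z$ is given by
$\alpha(\xi')\le u\le\beta(\xi')$, where $\alpha$ and $\beta$ are continuous on
the projection of $Z$. The sets
\[
D_-=\{\alpha-2\ell\le u\le\alpha-\ell/2\},\qquad
D_+=\{\beta+\ell/2\le u\le\beta+2\ell\}
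\]
are compact and disjoint. Choose real $\chi_\pm\in C_c^\infty$ with
$\chi_++\chi_-=1$ near $Z_2$ and $\supp\chi_\pm\cap D_\mp=\emptyset$, and let
$\chi_0=0$. For every $N$, condition \eqref{eq_hyp} holds with
\[
s=\frac{\ell}{4N},\qquad E=Z_{r+1/(4N)},\qquad F=Z_r,\qquad \tfrac34\le r\le1 .
\]
The number $a$ does not depend on $N$.

Suppose that $\Lambda$ is interpolating for $\Bs_{Z_1}$ with constant $K$. Take
$A_N\ge4Ka$ and $r=1-1/(4N)$. Proposition~\ref{pr_move}(a) gives
$\norm{\mu}\lesssim\norm{\mu}_{Z_r}$ on $\Lambda$, so $\Lambda$ is
interpolating for $\Bs_{Z_r}$. Suppose instead that $\Lambda$ is sampling for
$\PW^1_{Z_1}$. Take $r=1$ and $A_N\ge4a(1+KC_0)$, where $C_0$ belongs to $Z_2$.
Proposition~\ref{pr_move}(b) shows that $\Lambda$ is sampling for
$\PW^1_{Z_{1+1/(4N)}}$.

Finally, write $S=\xi_0+\sum_i[-v_i,v_i]$ and apply this to each segment in
turn. We arrive at $S'=\xi_0+\sum_ir_i[-v_i,v_i]$, with all $r_i<1$ in case (a)
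and all $r_i>1$ in case (b).
\end{proof}

\section{Tangent points}

In this section $S$ is of type (A1). Let $\rho$ be the signed distance to
$\partial S$, negative inside $S$, and put $S_t=\{\rho\le t\}$ for $t\in\R$.
The function $\rho$ is $1$-Lipschitz, and it is $C^1$ near $\partial S$. For a
unit vector $\theta$, the set of tangent points is
\[
T_\theta=\{\xi\in\partial S:\theta\cdot\nabla\rho(\xi)=0\}.
\]
It is empty if $d=1$.

\subsection{A partition of unity}

\begin{lemma}\label{le_part}
Let $\chi_0\in C_c^\infty$ be real and equal to $1$ near $T_\theta$. There are
real $\chi_\pm\in C_c^\infty$ and $\kappa,s_0>0$ such that
$\chi_0+\chi_++\chi_-=1$ near $S$ and
\begin{equation}\label{eq_in}
\rho(\xi\mp s\theta)\le\max\{\rho(\xi),0\}-\kappa s,
\qquad\xi\in\supp\chi_\pm,\ 0<s\le s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be an open neighborhood of $T_\theta$ on which $\chi_0=1$. There is
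$\kappa\in(0,1)$ with $|\theta\cdot\nabla\rho|>\kappa$ on
$\partial S\setminus V$. Let $V_\pm$ be the part of a thin open neighborhood of
$\partial S$ on which $\pm\theta\cdot\nabla\rho>\kappa$. The sets $V$, $V_+$,
$V_-$ and $\inte S$ cover $S$. Take a smooth subordinate partition of unity
$\psi_V+\psi_++\psi_-+\psi_*=1$ near $S$, with compact supports, and put
\[
\chi_+=(1-\chi_0)(\psi_++\psi_*),\qquad\chi_-=(1-\chi_0)\psi_- .
\]
For small $s_0$, inequality \eqref{eq_in} holds on $\supp\psi_\pm$ by
integrating $\theta\cdot\nabla\rho$. It holds on $\supp\psi_*$ because $\rho$
is bounded above by a negative constant there.
\end{proof}

\subsection{The choice of the direction}
Now let $d=2$. The next lemma controls the term with $\chi_0$ in
Proposition~\ref{pr_move}. Put
\[
w(x)=(1+|x|)^{-3},\qquad w_\tau(x)=\tau^2w(\tau x),
\]
and note that $w(x+y)\ge w(x)w(y)$.

\begin{lemma}\label{le_alt}
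Let $(m_n)$ be a sequence of measures on $\R^2$ with $\norm{m_n}=1$. At least
one of the following statements holds.
\begin{itemize}
\item[(a)] There are $n_k\to\infty$, $\tau_k\to0$, and positive multiples
$m_k'$ of translates of $m_{n_k}$, such that
\[
|m_k'|(B_1)=1\qquad\text{and}\qquad\sup_k\int w(\tau_kx)\,d|m_k'|(x)<\infty .
\]
\item[(b)] For every $\eta>0$ there are a unit vector $\theta$ and a real
$\chi_0\in C_c^\infty$, equal to $1$ near $T_\theta$, such that
$\liminf_n\norm{\chi_0(D)m_n}_1<\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\tau\le1$ define
\[
H_{n,\tau}=w_\tau*|m_n|,\qquad
M_{n,\tau}(x)=\sup_{y\in\R^2}w_\tau(x-y)\,|m_n|(B_1(y)),
\]
and let $I(\tau)=\limsup_n\int M_{n,\tau}$. Note that
$\int H_{n,\tau}=\norm{w}_1$.

\Step{Step 1.} \emph{Concentration.} Assume that
$\liminf_{\tau\to0}I(\tau)>0$. Then there are $\delta>0$, $\tau_k\to0$ and
$n_k\to\infty$ with $\int M_{n_k,\tau_k}>\delta\int H_{n_k,\tau_k}$. Hence we
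find points $x_k,y_k$ such that
\[
w(\tau_k(x_k-y_k))\,|m_{n_k}|(B_1(y_k))
>\delta\int w(\tau_k(x_k-z))\,d|m_{n_k}|(z).
\]
Since $w(\tau_k(x_k-z))\ge w(\tau_k(x_k-y_k))\,w(\tau_k(z-y_k))$, it follows
that
\[
|m_{n_k}|(B_1(y_k))>\delta\int w(\tau_k(z-y_k))\,d|m_{n_k}|(z).
\]
Translating $y_k$ to the origin and normalizing, we obtain (a). From now on we
assume that $\liminf_{\tau\to0}I(\tau)=0$, and we prove (b).

\Step{Step 2.} \emph{Curvature.} The map that assigns to a point of
$\partial S$ the direction of its tangent line is $C^1$. By Sard's theorem
there is a short closed arc $\Theta$ of unit vectors that consists of regular
values. For $\theta\in\Theta$ we then have
\[
T_\theta=\{\xi_1(\theta),\dots,\xi_J(\theta)\},
\]
where the $\xi_j$ are $C^1$ diffeomorphisms onto disjoint arcs with
non-vanishing curvature. Let $d\theta$ be normalized length on $\Theta$, and
let $\sigma_j$ be its image under $\xi_j$. By van der Corput's lemma
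\cite[Chapter VIII]{St}, arc length on any subarc of $\xi_j(\Theta)$ has
Fourier transform $O(|z|^{-1/2})$. The measure $\sigma_j$ is a limit, in total
variation, of linear combinations of such measures. Therefore
\[
\varepsilon_R:=\max_j\sup_{|z|\ge R}|\hat\sigma_j(z)|\longrightarrow0,
\qquad R\to\infty .
\]

\Step{Step 3.} \emph{Averaging over the direction.} Fix a Schwartz function
$\psi$ such that $\hat\psi$ is real, supported in $B_1$, and equal to $1$ near
$0$. For small $\tau$ and all $\theta\in\Theta$, the function
\[
\chi_0^\theta(\xi)=\sum_{j=1}^J\hat\psi\Big(\frac{\xi-\xi_j(\theta)}{\tau}\Big)
\]
equals $1$ near $T_\theta$. With $\psi_\tau(x)=\tau^2\psi(\tau x)$ we have
$\chi_0^\theta(D)m_n=\sum_jG_{j,\theta}$, where
\[
G_{j,\theta}(x)=\int\psi_\tau(x-y)\,e^{2\pi i\xi_j(\theta)\cdot(x-y)}\,dm_n(y).
\]
Expanding the square and using $|\psi|\lesssim w$, we get
\[
\int_\Theta|G_{j,\theta}(x)|^2\,d\theta\lesssim
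\iint w_\tau(x-y)\,w_\tau(x-y')\,|\hat\sigma_j(y-y')|\,d|m_n|(y')\,d|m_n|(y).
\]
Let $R\ge1$. The pairs with $|y-y'|\ge R$ contribute at most
$\varepsilon_RH_{n,\tau}(x)^2$. For fixed $y$, we cover $B_R(y)$ by $O(R^2)$
unit balls. On each of them $w_\tau(x-\cdot)$ is at most $8$ times its value at
the center. So the remaining pairs contribute
$O(R^2M_{n,\tau}(x)H_{n,\tau}(x))$. We take square roots, integrate in $x$, and
use the Cauchy--Schwarz inequality in both variables. This yields
\[
\int_\Theta\norm{\chi_0^\theta(D)m_n}_1\,d\theta\lesssim
\varepsilon_R^{1/2}+R\Big(\int M_{n,\tau}\Big)^{1/2},
\]
with a constant independent of $n$, $\tau$ and $R$. By Fatou's lemma,
\[
\int_\Theta\liminf_n\norm{\chi_0^\theta(D)m_n}_1\,d\theta
\lesssim\varepsilon_R^{1/2}+R\,I(\tau)^{1/2}.
\]
Choosing first $R$ and then $\tau$, we make the left side smaller than $\eta$.
Some $\theta\in\Theta$ then satisfies (b).
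\end{proof}

\section{Sampling and interpolation at the endpoints}

We now prove (i) $\Rightarrow$ (iii) in Theorems~\ref{th_int} and
\ref{th_samp}.

\subsection{Bounded interpolation}

\begin{proof}[Proof of Theorem~\ref{th_int}, {\rm(i) $\Rightarrow$ (iii)}]
Let $\Gamma\in W(\Lambda)$, and let $\nu=\sum_\gamma c_\gamma\delta_\gamma$
have bounded coefficients and satisfy $\hat\nu=0$ on $\inte S$. By
Lemma~\ref{le_inherit}, $\Gamma$ is interpolating for $\Bs_S$, say with
constant $K$.

Let $S$ be a zonotope. By Corollary~\ref{co_zono}(a), for each
$\gamma_0\in\Gamma$ there is a bounded function $f$ with compact spectrum in
$\inte S$ such that $f(\gamma)=\delta_{\gamma\gamma_0}$ on $\Gamma$. For small
$\delta$, the Schwartz function $f\,\varphi(\delta(\cdot-\gamma_0))$ also has
spectrum in $\inte S$. Pairing it with $\nu$ gives $c_{\gamma_0}=0$.

Now let $S$ be of type (A1), and assume that $\nu\ne0$. For large $n$, let
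$\mu_n$ be the measure $\varphi(\cdot/n)\nu$, normalized so that
$\norm{\mu_n}=1$. Then $\hat\mu_n$ vanishes on $\{\rho<-1/n\}$. By
\eqref{eq_quot},
\begin{equation}\label{eq_zero}
\norm{\mu_n}_{S_{-t}}=0\qquad\text{if }t>1/n .
\end{equation}

\Step{Step 1.} \emph{There is no concentration.} Let $d=2$, and suppose that
alternative (a) of Lemma~\ref{le_alt} holds for $(\mu_n)$. The measures $m_k'$
are carried by translates of $\Gamma$, and $\int w\,d|m_k'|$ is bounded. Along
a subsequence, these translates converge weakly to some
$\Gamma'\in W(\Gamma)$, and $m_k'$ converges as a tempered distribution to a
measure $m$ on $\Gamma'$. The atoms are uniformly separated and
$|m_k'|(B_1)=1$, so $m\ne0$. Since $w(\tau_kx)\to1$, Fatou's lemma shows that
$m$ is finite. Also $\hat m=0$ on $\inte S$, so $\norm{m}_S=0$ by
Lemma~\ref{le_approx}. But $\Gamma'$ is interpolating for $\Bs_S$ by
Lemma~\ref{le_inherit}, and this contradicts \eqref{eq_dual}.

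Hence alternative (b) holds. We fix $\theta$ and $\chi_0$, equal to $1$ near
$T_\theta$, such that
\begin{equation}\label{eq_share}
\norm{\chi_0(D)\mu_n}_1\le\frac1{4K}\qquad\text{for infinitely many }n .
\end{equation}
If $d=1$, this holds with $\theta=1$ and $\chi_0=0$.

\Step{Step 2.} \emph{The contradiction.} Take $\chi_\pm,\kappa,s_0$ from
Lemma~\ref{le_part}. This fixes the numbers $a$ and $b$ in
Proposition~\ref{pr_move}. Choose $N$ with $A_N\ge8Ka$, and then $s>0$ with
$Ns\le s_0$ and $2\pi N^2sbK\le A_N/4$. By \eqref{eq_in}, condition
\eqref{eq_hyp} holds for $E=S$ and $F=S_{-\kappa s}$. Finally, choose
$n>1/(\kappa s)$ that satisfies \eqref{eq_share}. Then
Proposition~\ref{pr_move}(a) and \eqref{eq_zero} give
\[
1=\norm{\mu_n}\le0+\tfrac14+\tfrac14+\tfrac14,
\]
which is absurd. Thus $\nu=0$.
\end{proof}

\subsection{Integrable sampling}

\begin{proof}[Proof of Theorem~\ref{th_samp}, {\rm(i) $\Rightarrow$ (iii)}]
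Suppose that a non-zero $f\in\Bs_S$ vanishes on $\Gamma\in W(\Lambda)$. By
Lemma~\ref{le_inherit}, $\Gamma$ is sampling for $\PW^1_S$, say with constant
$K$. For large $n$, let $f_n$ be the function $\varphi(\cdot/n)f$, normalized
in $L^1$. It vanishes on $\Gamma$, and its spectrum lies in $S+B_{1/n}$. If $S$
is a zonotope, this already contradicts Corollary~\ref{co_zono}(b). So let $S$
be of type (A1), and let $C_0$ be the constant in \eqref{eq_pp} for $\Gamma$
and $S+\overline{B_1}$.

\Step{Step 1.} \emph{There is no concentration.} Let $d=2$, and suppose that
alternative (a) of Lemma~\ref{le_alt} holds for $(f_n)$. A subsequence of the
translated and renormalized functions converges locally uniformly, and as
tempered distributions, to a function $g$ with spectrum in $S$ and
$\int_{B_1}|g|=1$. By Fatou's lemma, $g\in L^1$. After a further extraction,
$g$ vanishes on some $\Gamma'\in W(\Gamma)$. This is impossible, because
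$\Gamma'$ is sampling for $\PW^1_S$.

Hence there are $\theta$ and $\chi_0$, equal to $1$ near $T_\theta$, such that
\begin{equation}\label{eq_share2}
\norm{\chi_0(D)f_n}_1\le\frac1{4(1+KC_0)}\qquad\text{for infinitely many }n .
\end{equation}
For $d=1$ we again take $\theta=1$ and $\chi_0=0$.

\Step{Step 2.} \emph{The contradiction.} Take $\chi_\pm,\kappa,s_0$ from
Lemma~\ref{le_part}. Choose $N$ with $A_N\ge8a(1+KC_0)$, and put $s=s_0/N$. Let
$0<t\le\min\{\kappa s,1\}$ be so small that $\chi_0+\chi_++\chi_-=1$ near
$S_t$. By \eqref{eq_in}, condition \eqref{eq_hyp} holds for $E=S_t$ and $F=S$.
For $n>1/t$ satisfying \eqref{eq_share2}, Proposition~\ref{pr_move}(b) gives
$1=\norm{f_n}_1\le0+\frac14+\frac14$. This contradiction completes the proof.
\end{proof}

\begin{rem}
The dimension matters only in Lemma~\ref{le_alt}. For the ball in $\R^d$ with
$d\ge3$, the set $T_\theta$ is a sphere of dimension $d-2$. It cannot be
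covered by boundedly many balls of radius $\tau$, and our estimate does not
apply.
\end{rem}

\section{Density and deformation}

\begin{proof}[Proof of Corollary~\ref{co_def}]
The density inequalities follow from condition (iv) of the respective theorem
and Landau's inequalities \cite{La}, applied to $S'$. For $\delta\le1/2$ the
map $T$ is a bi-Lipschitz bijection, so $T(\Lambda)$ is separated.

Let $\Lambda$ be interpolating for $\Bs_S$, and take $L_\lambda$ from
Theorem~\ref{th_int}(v). Since the spectra lie in a fixed compact set,
$\nabla L_\lambda$ satisfies the same decay estimates as $L_\lambda$. Put
$\tilde L_\lambda(x)=L_\lambda(x-T\lambda+\lambda)$. For $\gamma\in\Lambda$,
the point $T\gamma-T\lambda+\lambda$ lies within $\delta|\gamma-\lambda|$ of
$\gamma$. Hence
\[
|\tilde L_\lambda(T\gamma)-\delta_{\lambda\gamma}|
\lesssim\delta\,(1+|\gamma-\lambda|)^{-d-1}.
\]
For small $\delta$ the matrix $(\tilde L_\lambda(T\gamma))$ is therefore
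invertible on $\ell^\infty(\Lambda)$. So the functions
$\sum_\lambda c_\lambda\tilde L_\lambda\in\Bs_S$ solve every bounded
interpolation problem on $T(\Lambda)$.

Let $\Lambda$ be sampling for $\PW^1_S$. By Theorem~\ref{th_samp} and its proof
in the appendix, $\Lambda$ is sampling for $\Bs_{S+\overline{B_\varepsilon}}$
for some $\varepsilon>0$. Given $f\in\Bs_S$ and $y\in\R^d$, we apply this to
the function $x\mapsto f(x-y+Ty)\,\varphi(\varepsilon(x-y))$. By Bernstein's
inequality,
\[
|f(\lambda-y+Ty)-f(T\lambda)|\lesssim\delta|\lambda-y|\,\norm{f}_\infty .
\]
Consequently
$|f(Ty)|\lesssim\sup_\lambda|f(T\lambda)|+\delta\norm{f}_\infty$. For small
$\delta$, the set $T(\Lambda)$ is thus sampling for $\Bs_S$, and also for
$\PW^1_S$ by Theorem~\ref{th_samp}.
\end{proof}

\section{Counterexamples}

We first treat $d\le2$. Define two closed sets $K_+$ and $K_-$ that meet only
at the origin:
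\begin{align*}
d=2:&\quad K_\pm=\{\xi:\ \pm\xi_1\ge0,\ |\xi_1|/2\le\xi_2\le|\xi_1|\},\\
d=1:&\quad K_+=\{0\}\cup\bigcup_{k\ge2}[4^{-k},\tfrac32\,4^{-k}],
\qquad K_-=2K_+ .
\end{align*}

\begin{lemma}\label{le_cone}
If $h_\pm\in L^1$ have compact spectra contained in $K_\pm$, then
\[
\norm{h_+}_1+\norm{h_-}_1\lesssim\norm{h_++h_-}_1 .
\]
\end{lemma}

\begin{proof}
Let $h=h_++h_-$. There is a smooth function $m$ on $\R^d\setminus\{0\}$ with
$m(4\xi)=m(\xi)$ that equals $1$ on $K_+\setminus\{0\}$ and $0$ on
$K_-\setminus\{0\}$. It is a Mikhlin multiplier, so it maps the real Hardy
space $H^1$ boundedly into $L^1$ \cite[Chapter III]{St}. Since $m(D)h=h_+$, it
suffices to show that $\norm{h}_{H^1}\lesssim\norm{h}_1$. For $d=1$ this is
classical, because the spectrum of $h$ lies in $[0,\infty)$.

For $d=2$ the spectrum lies in the acute cone $C=\{\xi_2\ge|\xi_1|/2\}$, and
the estimate goes back to Carleson \cite{Ca}. It also follows from Uchiyama's
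theorem \cite{Uc}: if $m_1$ is smooth, homogeneous of degree zero, and
$m_1(\xi)\ne m_1(-\xi)$ for all $\xi\ne0$, then
$\norm{h}_{H^1}\lesssim\norm{h}_1+\norm{m_1(D)h}_1$ for $h\in H^1$. Choose
$m_1$ odd, unimodular, and equal to $1$ on $C$. Then $m_1(D)h=h$. To ensure
that $h\in H^1$, we first replace $h_\pm$ by $e^{2\pi itv_\pm\cdot x}h_\pm$
with $0\ne v_\pm\in K_\pm$, which moves the spectra away from the origin, and
we let $t\to0^+$ in the final inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_counter}]
Let $e_1$ be the first unit vector. Fix $\chi\in C_c^\infty(B_{1/4})$ equal to
$1$ near $0$.

\Step{Step 1.} \emph{Sampling.} Put
\[
S_1=\big(K_+\cap\{\xi_1\le\tfrac12\}\big)\cup
\big((e_1+K_-)\cap\{\xi_1\ge\tfrac12\}\big).
\]
For $d=2$ this is the quadrilateral with vertices $(0,0)$,
$(\frac12,\frac14)$, $(1,0)$, $(\frac12,\frac12)$. The function
$1-e^{2\pi ix_1}$ belongs to $\Bs_{S_1}$ and vanishes on $\Z^d$.

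Let $f\in\PW^1_{S_1}$ and $\mu=\sum_kf(k)\delta_k$. By Poisson's formula,
$\hat\mu=\sum_k\hat f(\cdot+k)$. Thus
\[
\chi\hat\mu=\chi\hat f+\chi\hat f(\cdot+e_1),
\]
and the two terms are supported in $K_+$ and $K_-$, respectively. By
Lemma~\ref{le_cone}, the inverse Fourier transforms of $\chi\hat f$ and
$\chi(\cdot-e_1)\hat f$ have $L^1$-norm $O(\norm{\mu})$. The translates
$S_1+k$, $k\ne0$, meet $S_1$ only at $0$ and $e_1$. So there is
$\chi_1\in C_c^\infty$ that equals $1-\chi-\chi(\cdot-e_1)$ on $S_1$ and
vanishes on all these translates. Then $\chi_1\hat f=\chi_1\hat\mu$, and the
remaining part of $f$ also has norm $O(\norm{\mu})$. Hence
$\norm{f}_1\lesssim\sum_k|f(k)|$, which proves (a).

\Step{Step 2.} \emph{Interpolation.} Let $Q=[-\frac23,\frac53]$ for $d=1$ and
$Q=[-\frac23,\frac53]\times[-\frac34,\frac34]$ for $d=2$. Put
\[
S_2=Q\setminus\big(\inte K_-\cup(e_1+\inte K_+)\big).
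\]
For $d=2$ this is a rectangle with two triangular notches. No point of $\Z^d$
lies in $\inte S_2$, but every other class modulo $\Z^d$ meets $\inte S_2$.
Indeed, let $0\ne\xi\in[-\frac12,\frac12]^d$. If $\xi\notin K_-$, then
$\xi\in\inte S_2$. If $\xi\in K_-$, then $\xi\notin K_+$, and so
$\xi+e_1\in\inte S_2$. We can therefore choose
$\chi_2\in C_c^\infty(\inte S_2)$ such that the $\Z^d$-periodization of
$\Psi=\chi+\chi_2$ is identically $1$.

Let $\mu=\sum_kc_k\delta_k$ be finite, and let $g\in L^1$ satisfy
$\hat g=\hat\mu$ near $S_2$. Define $h_\pm\in L^1$ by
\[
\hat h_-=\chi\,(\hat\mu-\hat g),\qquad
\hat h_+=\chi\,\big(\hat g(\cdot+e_1)-\hat\mu\big).
\]
Since $\hat\mu$ is periodic, $h_\pm$ has spectrum in $K_\pm$. The measure $\mu$
cancels in the sum $h_++h_-$, so $\norm{h_++h_-}_1\lesssim\norm{g}_1$. By
Lemma~\ref{le_cone}, $\norm{h_-}_1\lesssim\norm{g}_1$. It follows that
\[
\Psi(D)\mu=h_-+\chi(D)g+\chi_2(D)g
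\]
has $L^1$-norm $O(\norm{g}_1)$. Since $\check\Psi(k)=\delta_{k0}$, this
function takes the value $c_k$ at $k$. Now \eqref{eq_pp} gives
$\norm{\mu}\lesssim\norm{g}_1$. By \eqref{eq_quot} and \eqref{eq_dual}, $\Z^d$
is interpolating for $\Bs_{S_2}$.

\Step{Step 3.} \emph{Failure of the other conditions.} The Fourier transform of
$\sum_k\delta_k$ is supported on $\Z^d$, so (iii) fails. If
$f\in\PW^1_{S_2}$, then $\hat f$ is continuous and vanishes outside
$\inte S_2$. Hence
\begin{equation}\label{eq_sum}
\sum_kf(k)=\sum_k\hat f(k)=0,
\end{equation}
and (ii) fails. The implications (iv) $\Rightarrow$ (v) $\Rightarrow$ (ii) in
the appendix hold for every compact set, so (iv) and (v) fail as well.

Suppose that $R:\ell^\infty(\Z^d)\to\Bs_{S_2}$ is a bounded linear
interpolation operator. Averaging with an invariant mean on $\Z^d$, we may
assume that $R$ commutes with integer translations. Let $f$ be the image of the
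sequence $(\delta_{k0})_k$. Then $Rc=\sum_kc_kf(\cdot-k)$ for finitely
supported $c$, and so $\sum_k|f(x-k)|\le\norm{R}$ for all $x$. Thus
$f\in\PW^1_{S_2}$ and $\sum_kf(k)=1$, contrary to \eqref{eq_sum}.

\Step{Step 4.} \emph{Higher dimensions.} For $d\ge3$ we take the products of
the planar sets with $[0,\frac12]^{d-2}$ and $[-\frac23,\frac23]^{d-2}$,
respectively. Sampling for $\PW^1$ follows by sampling first in the last $d-2$
variables and then in the first two. For bounded interpolation, we interpolate
on each layer $\Z^2\times\{l\}$ by a planar function $f_l$ and form
$\sum_lf_l(x)\psi(y-l)$. Here $\psi$ is a Schwartz function with spectrum in
$[-\frac23,\frac23]^{d-2}$ and $\psi(l)=\delta_{l0}$. The function
$1-e^{2\pi ix_1}$ and the arguments of Step~3 apply without change.
\end{proof}

\section{Appendix}

We prove the remaining implications. The arguments are adaptations of those in
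\cite{Be,OU12,GOR}.

\subsection{Two results on matrices}
Let $X,Y\subseteq\R^d$ be separated, and let $A=(A_{xy})_{x\in X,y\in Y}$
satisfy $|A_{xy}|\le C_N(1+|x-y|)^{-N}$ for every $N$.
\begin{itemize}
\item[(M1)] If $A:\ell^p(Y)\to\ell^p(X)$ is bounded below for one
$p\in[1,\infty]$, then it is bounded below for all $p\in[1,\infty]$. This is a
special case of \cite[Proposition 8.1]{GOR}, a variant of Sj\"ostrand's lemma
\cite{Sj}.
\item[(M2)] If $X=Y$ and $A$ is invertible on $\ell^2$, then the entries of
$A^{-1}$ satisfy estimates of the same form. This is Jaffard's theorem
\cite{Ja}.
\end{itemize}

\subsection{End of the proof of Theorem~\ref{th_int}}
For a bounded sequence $c$ on $\Lambda$ we write
$\mu_c=\sum_\lambda c_\lambda\delta_\lambda$.

\Step{(ii) $\Rightarrow$ (iii).} Let $\Gamma$ and $c$ be as in (iii), and let
$\gamma_0\in\Gamma$. By Lemma~\ref{le_inherit} there is $f\in\PW^1_S$ with
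$f(\gamma)=\delta_{\gamma\gamma_0}$ on $\Gamma$. The approximants $f_n$ from
Lemma~\ref{le_approx} satisfy $\sum_\gamma c_\gamma\overline{f_n(\gamma)}=0$.
By \eqref{eq_pp} we may pass to the limit, and $c_{\gamma_0}=0$.

\Step{(iii) $\Rightarrow$ (iv).} Choose $\chi_n\in C_c^\infty(\inte S)$ such
that on each compact subset of $\inte S$ we have $\chi_n=1$ for all large $n$.
We claim that for some $n$,
\begin{equation}\label{eq_low}
\norm{c}_\infty\lesssim\norm{\chi_n(D)\mu_c}_\infty,
\qquad c\in\ell^\infty(\Lambda).
\end{equation}
Otherwise there are $c^n$ with $\norm{c^n}_\infty=1$ and
$\norm{\chi_n(D)\mu_{c^n}}_\infty\to0$. We translate $\mu_{c^n}$ so that an
atom of modulus at least $1/2$ lies at the origin. A subsequence converges to a
non-zero measure $\nu$ with bounded coefficients on some
$\Gamma\in W(\Lambda)$. If $\chi\in C_c^\infty(\inte S)$, then
$\chi=\chi\chi_n$ for large $n$, and so $\chi(D)\nu=0$. This contradicts (iii).

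Fix $n$ as in \eqref{eq_low}, and let $S'=\supp\chi_n$. For small $h>0$, the
lattice $h\Z^d$ is sampling for $\Bs_{S'}$ and for $\PW^2_{S'}$, with
equivalence of norms. So the matrix
$(\check\chi_n(x-\lambda))_{x\in h\Z^d,\lambda\in\Lambda}$ is bounded below on
$\ell^\infty$. By (M1) it is bounded below on $\ell^2$. Thus
\begin{equation}\label{eq_riesz}
\norm{c}_2^2\lesssim\int_{S'}\Big|\sum_\lambda c_\lambda
e^{-2\pi i\lambda\cdot\xi}\Big|^2d\xi,\qquad c\in\ell^2(\Lambda).
\end{equation}
By duality, \eqref{eq_riesz} is equivalent to interpolation for $\PW^2_{S'}$.

\Step{(iv) $\Rightarrow$ (v).} Choose $G$ such that
$\hat G\in C_c^\infty(\inte S)$ is non-negative and at least $1$ on $S'$. By
\eqref{eq_riesz}, the matrix $A=(G(\lambda-\lambda'))$ is positive and
invertible on $\ell^2(\Lambda)$. By (M2), the functions
$L_\lambda=\sum_{\lambda'}(A^{-1})_{\lambda'\lambda}\,G(\cdot-\lambda')$ have
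the required properties.

\Step{(v) $\Rightarrow$ (i), (ii).} The function
$\sum_\lambda c_\lambda L_\lambda$ interpolates $c$. It is bounded if $c$ is
bounded, and integrable if $c$ is summable. \qed

\subsection{End of the proof of Theorem~\ref{th_samp}}
\mbox{}

\Step{(ii) $\Rightarrow$ (iii).} Let translates $\Lambda_n$ of $\Lambda$
converge to $\Gamma$, and fix $x\in\R^d$. By the Hahn--Banach theorem there are
measures $\mu_n$ on $\Lambda_n$, of bounded norm, such that
$f(x)=\int f\,d\mu_n$ for all Schwartz functions $f$ with spectrum in $S$. A
weak$^*$ limit $\mu$ is a finite measure on $\Gamma$ with the same property. By
Lemma~\ref{le_approx}, $f(x)=\int f\,d\mu$ for all $f\in\Bs_S$. So $f(x)=0$
whenever $f$ vanishes on $\Gamma$.

\Step{(iii) $\Rightarrow$ (i), (ii), (iv).} We first show that $\Lambda$ is
sampling for $\Bs_{S+\overline{B_{2\varepsilon}}}$ for some $\varepsilon>0$.
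Otherwise there are $f_n$ with spectra in $S+\overline{B_{1/n}}$ such that
$\norm{f_n}_\infty=1$ and $\sup_\Lambda|f_n|\to0$. Translate so that
$|f_n(0)|\ge1/2$. A subsequence converges to a non-zero function in $\Bs_S$
that vanishes on a set in $W(\Lambda)$, contrary to (iii).

In particular (ii) holds. Let $S'=S+\overline{B_\varepsilon}$ and
$f\in\PW^p_{S'}$ with $p<\infty$. The sampling inequality for
$f\,\varphi(\varepsilon(\cdot-x))$ gives
\[
|f(x)|^p\lesssim\sum_\lambda|f(\lambda)|^p\,|\varphi(\varepsilon(\lambda-x))|^p .
\]
Integration in $x$ yields (i) and (iv).

\Step{(iv) $\Rightarrow$ (ii).} Let $f\in\Bs_S$ and $x\in\R^d$. For a small
fixed $\varepsilon$, the function $g=f\,\varphi(\varepsilon(\cdot-x))$ belongs
to $\PW^2_{S'}$. Hence
\[
|f(x)|\le\norm{g}_\infty\lesssim\norm{g}_2\lesssim\norm{g|_\Lambda}_{\ell^2}
\lesssim\sup_\lambda|f(\lambda)|,
\]
uniformly in $x$. \qed

\end{document}
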